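\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Hp{\mathcal{H}_{\rm phy}}
\def\S{\mathcal{S}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\Q{\mathcal{Q}}
\def\L{\mathcal{L}}
\def\la{\langle}
\def\ra{\rangle}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}
\def\eps{\varepsilon}

\begin{document}

\title{Quantum Bounce of a Universe Filled Only with an Inflaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bounce of loop quantum cosmology is established for flat,
homogeneous, isotropic models whose only matter is a massive scalar
field, with for instance the quadratic or the Starobinsky potential.
No reference field or cosmological constant is needed. The results
known for a massless field are extended in four ways: i) group
averaging converges and gives an infinite dimensional physical Hilbert
space; ii) the rate of change of the volume is a global internal
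clock, and the physical inner product has an explicit positive form at
each of its readings; iii) every physical state contracts from
infinite volume and re-expands; iv) for the quadratic potential, the
integral of the density over the whole infinite history is finite with
probability one. The proofs are analytic. They rest on a complex
dilation that gives the constraint a positive imaginary part.
\end{abstract}

\maketitle

Inflation accounts well for the early universe but does not say how it
began. In loop quantum cosmology (LQC) it is preceded by a bounce.
However, the quantum theory behind this picture was built for a
massless scalar field, which is monotonic and can act as time. An
inflaton oscillates. Basic questions have therefore stayed open for the
very models used in phenomenology: i) Is there a physical Hilbert space
when the inflaton is the only matter? ii) What then plays the role of
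time? iii) Does every state bounce? iv) Does the bounce join two
universes of low density? This letter answers the first three questions
for a large class of potentials, and the fourth for the quadratic one.

Earlier work is of two kinds. a) For a massless field, Ashtekar,
Pawlowski and Singh constructed the physical Hilbert space and found
the bounce numerically for semi-classical states \cite{aps,aps2}. A
solvable version of the model extends the bounce to all states
\cite{acs}, and the spectral and scattering theory are well understood
\cite{kl}. b) With a potential, the current review \cite{rev} reports
preliminary numerics for $m^2\phi^2$, most other work being based on
effective equations. Complete quantizations add a degree of freedom to
serve as a clock: dust, a second scalar \cite{hp,gls}, or a dynamical
cosmological constant \cite{uni}. With dust or a dynamical cosmological
constant, the constraint becomes a Hamiltonian, and the original model
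corresponds to the single point zero of its spectrum. The spectral
theorem says nothing about a single point of a continuous spectrum.
Moreover, when the potential vanishes at its minimum, zero is a
threshold. We will work directly at this point.

We borrow several tools. The $su(1,1)$ structure of LQC and its
dilation generator appear in \cite{su11}, complex scaling in \cite{ac},
and commutators with the hyperbolic tangent in \cite{kato}. Threshold
estimates from a merely non-negative commutator are the subject of the
weakly conjugate operator method \cite{weak}. A dilatational momentum
was used as time for the $N$-body problem in \cite{bkm}. To our
knowledge the theorems below are new.

We use the improved dynamics \cite{aps2} with the factor ordering of
\cite{hp} and without inverse volume corrections. We choose the
superselection sector in which the volume takes the values $nV_o$,
$n=1,2,\dots$; zero volume and the opposite orientation decouple from
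it. A kinematical state is a sequence $u=(u_n)$ with
$u_n\in L^2(\mathbb{R},d\phi)$. Let $v$ be multiplication by $n$, and
write $\Phi=\sqrt v\,u$ with $\Phi_0=0$. The holonomy operator
$\sigma=\sin^2 b$ acts by
$(\sigma\Phi)_n=(2\Phi_n-\Phi_{n+1}-\Phi_{n-1})/4$, so that
$0\le\sigma\le1$. We measure densities in units of the critical density
$\rho_c$, the field in units of $(48\pi G_{\rm N})^{-1/2}$, and proper
time in units of $\hbar/\rho_cV_o$. With $\partial=\partial_\phi$ and
$K=-\partial^2$, the constraint is
\be
C=\frac Kv+vU-G=\sqrt v\,(\rho-\sigma)\sqrt v,\qquad
G=\sqrt v\,\sigma\sqrt v,\qquad \rho=\frac K{v^2}+U .
\label{C}
\ee
The potential $U(\phi)$ is smooth and non-negative, with $\inf U<1$. We
assume that it is \emph{massive}, meaning that for some $\mu>0$
\be
K+\lambda^2U\ \ge\ \mu\lambda\qquad\hbox{for all }\lambda\ge1 .
\label{mass}
\ee
For $U=m^2\phi^2$ this holds with $\mu=m$. It also holds if
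$U\ge c\min\{1,{\rm dist}(\phi,X)^2\}$ for a finite set $X$, as for the
Starobinsky and double well potentials. Indeed, $\lambda^2U\ge c\lambda$
at distance at least $\lambda^{-1/2}$ from $X$, and the Poincar\'e
inequality controls the remaining intervals. Throughout, $c$ denotes
positive constants. Brackets and adjoints refer to the kinematical
inner product unless marked otherwise.

For a real, finitely supported function $\theta_n$, summation by parts
gives
\be
\Im\la\theta u,Cu\ra=\tfrac14\sum_n(\theta_n-\theta_{n+1})\,j_n,
\qquad j_n=\Im\la\Phi_n,\Phi_{n+1}\ra .
\label{flux}
\ee
It follows, as is known \cite{hp}, that $C$ is essentially self-adjoint
on finite sequences with entries in $C_c^\infty$. For a deficiency
vector, $j_n$ would tend to a non-zero limit, whereas
$\sum|j_n|/n\le c\|u\|^2$. The operator $\rho-\sigma$ is essentially
self-adjoint there too, since $\sigma$ is bounded. We can thus attempt
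group averaging \cite{marolf}, either in proper time ($N=1$) or in
unimodular time ($N=v$):
\be
\eta f=\lim_{\eps\downarrow0}\frac1{2\pi i}
\big[(C-i\eps N)^{-1}-(C+i\eps N)^{-1}\big]f,\qquad
\la\eta f',\eta f\ra_{\rm phy}=\la f',\eta f\ra .
\label{ga}
\ee
The test states $f$ belong to the space $\D$ of finite sequences with
entries in $\Q$, the form domain of $K+U$. Note that $K+U\ge\mu$. If the
limit exists, the physical Hilbert space $\Hp$ is the completion of
$\eta\D$.

To find a clock, consider $D=2i[C,v]$, which is twice the rate of change
of the volume. Label the links between neighboring volumes by
$n=0,1,\dots$ and set
\be
(d_\pm u)_n=\frac{\Phi_{n+1}\pm\Phi_n}2,\qquad
(Du)_n=\sqrt n\,\frac{\Phi_{n-1}-\Phi_{n+1}}{2i},\qquad
(D'\xi)_n=\frac{n\xi_{n-1}-(n+1)\xi_{n+1}}{2i}.
\ee
Then $G=d_-^*d_-$ and $L:=d_+^*d_+=v-G$. Direct substitution gives
\be
d_\pm D=(D'\mp\tfrac i2)\,d_\pm,\qquad i[D,G]=G,\qquad i[D,L]=-L .
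\label{alg}
\ee
So $D'$ is the version of $D$ that acts on links, and $v$, $L-G$, $D$
generate the discrete series representation of $su(1,1)$ with lowest
weight one. Put
\be
A=D-\tfrac i2,\qquad T_s=e^{isA}.
\ee
For real $t$, the operator $T_t$ preserves the rapidly decreasing
sequences, which are the smooth vectors of the representation. On them
$T_t^*GT_t=G$ and $T_t^*LT_t=e^{2t}L$. Hence
\be
T_t^*CT_t=F(e^{2t}),\qquad F(z)=Kz\,(G+zL)^{-1}+U(G+zL)-G .
\label{F}
\ee
Since $G+zL=\sqrt v\,[\sigma+z(1-\sigma)]\sqrt v$, the family $F(z)$ is
holomorphic off $(-\infty,0]$, and
\be
F(z)-F(z')=(z-z')\Big[K\,v^{-1/2}
\frac{\sigma}{[\sigma+z(1-\sigma)][\sigma+z'(1-\sigma)]}\,v^{-1/2}+UL\Big].
\label{diff}
\ee
In particular,
\be
B:=F'(1)=K\,v^{-1}Gv^{-1}+UL\ \ge0,\qquad i[C,D]=2B-C .
\ee
\emph{Thus $D$ increases on the constraint surface, however the inflaton
oscillates.} Eq (\ref{diff}) says more. For $\Im z>0$, the imaginary
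part of $F(z)$ lies between two positive multiples of $B$.

This suggests using $B$ as a norm. Let $\S$ be the completion of $\D$ in
\be
\|u\|_\S^2=\la u,Bu\ra=\|\partial\, d_-v^{-1}u\|^2+\|U^{1/2}d_+u\|^2 .
\label{norm}
\ee
Hardy's inequality $\sum|x_{n+1}-x_n|^2\ge\sum|x_n|^2/4n^2$, valid for
$x_0=0$, can be applied to $\partial\Phi_n/n$ and to
$(-1)^nU^{1/2}\Phi_n$. It gives
\be
\sum_n n^{-3}\|u_n\|_\Q^2\le
\sum_n\big(n^{-3}\|\partial u_n\|^2+n^{-1}\|U^{1/2}u_n\|^2\big)
\le16\,\|u\|_\S^2 .
\label{hardy}
\ee
So $\S$ is a space of sequences, and its dual $\S^*$ contains all
rapidly decreasing sequences with entries in $\Q^*$. By (\ref{diff}),
$F(z)-C$ is bounded from $\S$ to $\S^*$. The constraint itself is not,
and we give it the domain $\E=\{u\in\S:Cu\in\S^*\}$ with the graph norm.
The next lemma is where the mass enters.

\medskip\noindent\textbf{Lemma 1.} \emph{The operator $C:\E\to\S^*$ is
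self-adjoint (that is, $B^{-1}C$ is self-adjoint in $\S$), and $\D$ is a
core. The same is true if $\la u,Nu\ra$ is added to the squared norm
(\ref{norm}).}

\emph{Proof.} The adjoint of $C|_\D$ is $C|_\E$, so it suffices to show
that $\Im\la u,Cu\ra=0$ for $u\in\E$. Let $\zeta_n=\zeta(n/R)$, where
$\zeta\ge0$ is a smooth bump supported in $[1,2]$. Let $\theta_n$
decrease from 1 to 0 with
$\theta_n-\theta_{n+1}=\zeta_n\zeta_{n+1}/\sum_l\zeta_l\zeta_{l+1}$. By
(\ref{hardy}), multiplication by $\theta$ is bounded on $\S$ uniformly in
$R$. Hence $\theta u\to u$ as $R\to\infty$. Let
$\varphi(b)=\sum\zeta_n\Phi_ne^{2inb}$. Then (\ref{flux}) gives
\[
|\Im\la\theta u,Cu\ra|\le\frac cR\int_0^\pi|\sin b\cos b|\,
\|\varphi(b)\|^2\,db .
\]
Now apply (\ref{mass}) with $\lambda^2=(R^2\cos^2b+1)/\sin^2b\ge1$:
\[
\frac\mu R\,|\sin b\cos b|\ \le\
\frac{\sin^2b}{R^2}\,K+\Big(\cos^2b+\frac1{R^2}\Big)U .
\]
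By Parseval's identity,
\[
|\Im\la\theta u,Cu\ra|\le c\sum_n\Big[
\frac{\|\partial(\zeta_{n+1}\Phi_{n+1}-\zeta_n\Phi_n)\|^2}{R^2}
+\|U^{1/2}(\zeta_{n+1}\Phi_{n+1}+\zeta_n\Phi_n)\|^2
+\frac{\|U^{1/2}\zeta_n\Phi_n\|^2}{R^2}\Big].
\]
In the first term write $\zeta_n\Phi_n=(n\zeta_n)(\Phi_n/n)$. The
product rule then bounds the right side by a constant times the terms
with $R-1\le n\le2R+1$ of the convergent series (\ref{norm}) and
(\ref{hardy}). It therefore tends to zero. Since $\theta u\to u$ also in
the larger norm, the second statement follows in the same way. $\Box$
\medskip

Fix $0<a\le1/2$, and abbreviate $z=e^{2ia}$, $F=F(z)$ and
$M=(F-F^*)/2i$. By (\ref{diff}),
\be
\sin2a\;B\le M\le2\tan a\;B .
\label{M}
\ee
So $F$ is a self-adjoint operator plus a bounded one with strictly
positive imaginary part. Hence $F$ and $F^*$ map $\E$ onto $\S^*$ and
have bounded inverses.

We will need functions of $A$. From (\ref{F}) and (\ref{diff}),
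$T_t^*BT_t=e^{2t}F'(e^{2t})\le e^{2|t|}B$. So $T_t$ is a strongly
continuous group on $\S$, of norm at most $e^{|t|}$. Since
$CT_t=T_{-t}^*F(e^{2t})$, it is also such a group on $\E$, of norm
$O(e^{3|t|})$. We use the theorem of Boyadzhiev and deLaubenfels
\cite{bd}: if $e^{itA}$ is a strongly continuous group on a Hilbert
space, of norm $O(e^{\omega|t|})$, then $A$ has a bounded functional
calculus for bounded holomorphic functions on each strip
$|\Im x|<\omega'$ with $\omega'>\omega$. As $\pi/2a>3$, the operators
\be
\chi_\tau=\frac1{1+e^{-2a(A-\tau)}},\qquad
g_\tau=\frac1{2\cosh a(A-\tau)}=\int\hat g(t)\,e^{-i\tau t}\,T_t\,dt,
\qquad \hat g(t)=\frac1{4a\cosh(\pi t/2a)},
\label{g}
\ee
are bounded on $\S$ and on $\E$, uniformly in $\tau\in\mathbb{R}$.
Algebraic identities among functions of $A$ can be checked on the entire
vectors $e^{-\delta A^2}u$ and extended by letting $\delta\to0$.

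If $w\in\D$ is supported in $[1,n]$, then
$\|D^kw\|\le(n+1)\cdots(n+k)\|w\|$ and $D^kw$ is supported in $[1,n+k]$.
So $T_sw$ and $e^{-isA^*}w$ are holomorphic for $|\Im s|<1$, with values
in the rapidly decreasing sequences. For $y\in\S$ we may therefore
define the sequences $e^{\pm aA}y$ and $g_\tau^{-1}y$ by duality. For
example, $\la f,g_\tau^{-1}y\ra=\la g_\tau^{*-1}f,y\ra$.

\medskip\noindent\textbf{Lemma 2.} \emph{The space $g_\tau^{-1}\D$ is
dense in $\E$, and $g_\tau^{*-1}\D$ is dense in $\S^*$. In particular,
the sequence $g_\tau^{-1}y$ determines $y$.}

\emph{Proof.} Let a continuous functional $\ell$ on $\E$ vanish on
$g_\tau^{-1}\D$, and let $w\in\D$. The function $\ell(T_tg_\tau^{-1}w)$
is real analytic in $t$. All its derivatives vanish at $t=0$, because
$A\D\subset\D$, so it is zero. Integrating as in (\ref{g}) gives
$\ell(w)=0$, and $\ell=0$ by Lemma 1. The argument for $\S^*$ is the
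same. $\Box$

\medskip\noindent\textbf{Theorem 1.} \emph{For $f\in\D$ the limit
(\ref{ga}) exists entry by entry in $\Q$. It is the same for $N=1$ and
$N=v$, namely}
\be
\eta f=\frac1{2\pi i}\Big[e^{aA}F^{*-1}e^{-aA^*}-e^{-aA}F^{-1}e^{aA^*}\Big]f .
\label{eta}
\ee

\emph{Proof.} Put $N_s=e^s$ if $N=1$, and $N_s=G+e^{2s}L$ if $N=v$. Then
$N_t=T_t^*NT_t$ for real $t$, and $\Re N_s\ge cN$ for $|\Im s|<\pi/4$,
locally uniformly in $s$. For $0<\Im s<\pi/4$, the second part of
Lemma 1 shows that
\[
y(s)=\big[F(e^{2s})+i\eps N_s\big]^{-1}e^{-isA^*}f
\]
exists and is holomorphic in $s$. Covariance gives $y(s+t)=T_{-t}y(s)$
for real $t$. So for $f'\in\D$ the holomorphic function
$\la T_s^*f',y(s)\ra$ does not depend on $\Re s$, and is constant.

Let $s\to0$ along the imaginary axis. Taking the imaginary part of the
equation for $y(s)$ shows that $\|N^{1/2}y(s)\|\le c/\eps$. Every weak
limit point $u$ solves $(C+i\eps N)u=f$ when tested against finite
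sequences with entries in $C_c^\infty$. By essential self-adjointness,
$u=(C+i\eps N)^{-1}f$. Comparing with $s=ia$, we obtain
\be
(C+i\eps N)^{-1}f=e^{-aA}\,(F+i\eps N_{ia})^{-1}\,e^{aA^*}f .
\label{scaled}
\ee
The same formula holds with $(a,\eps)$ replaced by $(-a,-\eps)$.

By (\ref{M}), the middle factor in (\ref{scaled}) maps $\S^*$ to $\S$
with norm at most $1/\sin2a$, \emph{uniformly in $\eps$}. For $w\in\D$
it maps $Fw$ to $w-i\eps(F+i\eps N_{ia})^{-1}N_{ia}w$, which tends to
$w$. By Lemma 1, $F\D$ is dense in $\S^*$. So the middle factor
converges strongly to $F^{-1}$. $\Box$
\medskip

For a massless field, the physical inner product can be evaluated at any
fixed value of $\phi$ \cite{aps}. Its analog here is evaluated at any
fixed reading $\tau$ of the clock $D$. The operator $g_\tau$ selects the
part of a state in which $D$ lies within about $1/a$ of $\tau$. By
(\ref{diff}) we have $4\pi M=W^*W$, where
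\be
Wy=\sqrt{4\pi\sin2a}\;\Big(\partial\,d_-(G+zL)^{-1}y,\ \ U^{1/2}d_+y\Big)
\label{W}
\ee
is a two-component function of the link $n$ and the field $\phi$.

\medskip\noindent\textbf{Theorem 2.} \emph{For each $\tau$ and $a$, the
physical states are exactly the solutions of $C\Psi=0$ of the form
$\Psi=g_\tau^{-1}y_\tau$ with $y_\tau\in\S$. With $\xi_\tau=Wy_\tau$,}
\be
\|\Psi\|_{\rm phy}^2=4\pi\la y_\tau,My_\tau\ra
=\sum_n\int d\phi\;|\xi_\tau(n,\phi)|^2 .
\label{ip}
\ee

\emph{Proof.} Shifting $A$ by $\tau$ changes neither (\ref{eta}) nor
$F=e^{aA^*}Ce^{-aA}$, so we set $\tau=0$ and drop the subscript. Note
that $\chi=e^{aA}g$ and $1-\chi=e^{-aA}g$. Define on $\E$
\[
\L=\chi^*F^*+(1-\chi^*)F=F-2i\chi^*M .
\]
Analytic continuation of (\ref{F}) gives $\chi^*F^*=g^*Ce^{aA}$ and
$(1-\chi^*)F=g^*Ce^{-aA}$ on entire vectors of $\E$. So $\L=g^*Cg^{-1}$
on these vectors. By density, the identities
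\be
\L\chi=\chi^*F^*,\qquad \L(1-\chi)=(1-\chi^*)F,\qquad \L g=g^*C
\label{three}
\ee
hold on all of $\E$.

For $w\in\D$ and $y\in\S$, the same continuation gives
$\la Cw,g^{-1}y\ra=\la\L^*g^{-1}w,y\ra$. Since $\L$ differs from $C$ by
a bounded operator, Lemmas 1 and 2 show that $g^{-1}y$ solves the
constraint if and only if $y\in\ker\L$.

Next, (\ref{eta}) can be written as $\eta f=g^{-1}\Gamma k$, where
$k=g^{*-1}f$ and
\[
\Gamma=\frac1{2\pi i}\big[\chi F^{*-1}(1-\chi^*)-(1-\chi)F^{-1}\chi^*\big]
=\Gamma^*
\]
is bounded from $\S^*$ to $\S$. By (\ref{three}),
\[
2\pi i\,\L\Gamma=\chi^*(1-\chi^*)-(1-\chi^*)\chi^*=0 .
\]
Conversely, if $\L y=0$ then $Fy=2i\chi^*My$ and
$F^*y=-2i(1-\chi^*)My$. Substituting into $\Gamma$ gives
\[
\Gamma My=\frac1{2\pi i}\Big[-\frac{\chi y}{2i}-\frac{(1-\chi)y}{2i}\Big]
=\frac y{4\pi}.
\]
So the range of $\Gamma$ is $\ker\L$, and $\Pi=4\pi\Gamma M$ is the
projection onto it that is orthogonal for the form $M$. With
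$y=\Gamma k$,
\[
\|\eta f\|^2_{\rm phy}=\la k,y\ra=4\pi\la k,\Gamma My\ra=4\pi\la y,My\ra .
\]
By Lemma 2 these $y$ are dense in $\ker\L$, and by (\ref{M}) the last
form is equivalent to the norm of $\S$. Completing gives the claim.
$\Box$
\medskip

Thus $\xi_\tau$ is the wave function at time $\tau$, and $|\xi_\tau|^2$
is a probability density for the volume $(n+\frac12)V_o$ and the field.
Each bounded function $O(n,\phi)$ gives a Dirac observable $O|_\tau$,
with expectation value $\la\xi_\tau,O\xi_\tau\ra$. The wave function at
one time determines it at all others, and the evolution preserves the
norm. It remains to check that the theory is not empty.

\medskip\noindent\textbf{Theorem 3.} \emph{The space $\Hp$ is infinite
dimensional.}

\emph{Proof.} By (\ref{three}), $\chi F^{*-1}+(1-\chi)F^{-1}$ is a
bounded right inverse of $\L$. Restoring $\tau$, we get for $w\in\D$
\[
\|(1-\Pi_\tau)g_\tau w\|_\S\le c\,\|g_\tau^*Cw\|_{\S^*},
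\]
uniformly in $\tau$. Plancherel's theorem, applied to (\ref{g}), gives
\[
\int\|g_\tau w\|_\S^2\,d\tau\ge c\|w\|_\S^2,\quad
\int\|g^*_\tau k\|_{\S^*}^2d\tau\le c\|k\|_{\S^*}^2,\quad
\int\tau^2\|g_\tau w\|_\S^2\,d\tau\le c\big(\|w\|_\S^2+\|Aw\|_\S^2\big).
\]
Hence, with $c_1$ independent of $w$ and of $\Lambda>0$,
\be
\|w\|_\S^2\le c_1\Big[\int_{-\Lambda}^\Lambda\|\Pi_\tau g_\tau w\|_\S^2\,d\tau
+\|Cw\|_{\S^*}^2+\frac{\|w\|_\S^2+\|Aw\|_\S^2}{\Lambda^2}\Big].
\label{count}
\ee
We test this on approximate solutions that bounce at a large volume $R$.
Choose $\phi_o$ with $\kappa=1-U(\phi_o)>0$. For an amplitude
$p(x,\phi)\in C_c^\infty((0,\infty)\times\mathbb{R})$, let
\[
w[p]_n=(-1)^n(nR)^{-1/2}\,e^{i\sqrt\kappa R\phi}\,p(n/R,\phi).
\]
Write $O(R^{-j})$ for amplitudes that are supported in a fixed compact
set and are of that order together with all their derivatives. Taylor
expansion gives
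\[
Cw[p]=v\,w\big[(\kappa x^{-2}+U-1)p+O(R^{-1})\big],\quad
Bw[p]=v\,w\big[\kappa x^{-2}p+O(R^{-1})\big],\quad Aw[p]=w[O(1)].
\]
In particular, $\|w[p]\|_\S^2\to\kappa\int|p|^2x^{-2}dx\,d\phi$ as
$R\to\infty$. Using the second relation three times,
\[
Cw[p]=Bw\big[qp+O(R^{-1})\big]+v\,w[O(R^{-3})],\qquad
q=1-(1-U)x^2/\kappa .
\]
By (\ref{hardy}), the last term has norm $O(R^{-1})$ in $\S^*$.
Therefore
\[
\limsup_{R\to\infty}\|Cw[p]\|_{\S^*}\le
\sup_{{\rm supp}\,p}|q|\ \lim_{R\to\infty}\|w[p]\|_\S .
\]
Since $q(1,\phi_o)=0$, we can choose $p\neq0$, and then $\Lambda$, so
that for large $R$ the last two terms on the right of (\ref{count})
contribute less than half of the left side. But $w[p]\to0$ weakly in
$\S$, because its support escapes to infinity. If $\Hp$ were finite
dimensional, every $\Pi_\tau$ would have finite rank, and the integral
would tend to zero by dominated convergence. This contradicts
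(\ref{count}). $\Box$
\medskip

We can now state the bounce. Recall that $D'$ is twice the rate of
change of the volume.

\medskip\noindent\textbf{Theorem 4.} \emph{There is a constant $c$,
independent of the state and of $\tau$, such that every normalized
physical state satisfies}
\be
\|(D'-\tau)\,\xi_\tau\|\le c,\qquad
\sum_{n\le|\tau|/4}\int d\phi\,|\xi_\tau(n,\phi)|^2\le\frac c{\tau^2}.
\label{bounce}
\ee

\emph{Proof.} Let $y'_\tau$ be the vector that Theorem 2 assigns to
$\Psi$ when $a$ is replaced by $a/2$. By Lemma 2,
$y_\tau=r(A-\tau)y'_\tau$, where $r(x)=\cosh(ax/2)/\cosh(ax)$. The
function $x\,r(x)$ is bounded for $|\Im x|\le2$, and
$\|y'_\tau\|_\S\le c$ by (\ref{ip}). So $\|(A-\tau)y_\tau\|_\S\le c$.

Put $J=(G+zL)^{-1}$. By (\ref{alg}), $JD=DJ+iJ-2iJGJ$, and hence
\[
d_-JA=\big(D'+i-2i\,d_-Jd_-^*\big)\,d_-J,\qquad d_+A=(D'-i)\,d_+ .
\]
Here
\[
\|d_-Jd_-^*\|=\big\|\sigma/[\sigma+z(1-\sigma)]\big\|\le1/\cos a .
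\]
Thus $WA=(D'+E)W$ with $E$ bounded. This holds on rapidly decreasing
sequences, which form a core for $A$. The first bound follows.

For the second, it suffices to take $|\tau|\ge4$. Let $\theta_n$ equal 1
for $n\le|\tau|/4$, vanish for $n\ge|\tau|/2$, and be linear in between.
Then $\|[D',\theta]\|\le c$ and
$\|D'\theta\xi_\tau\|\le(|\tau|/2+1)\|\theta\xi_\tau\|$. Therefore
\[
(|\tau|/2-1)\,\|\theta\xi_\tau\|\le\|(D'-\tau)\theta\xi_\tau\|\le c .
\qquad\Box
\]

So, up to a probability $O(\tau^{-2})$, the universe has volume at least
$|\tau|V_o/4$, is contracting if $\tau<0$, and is expanding if $\tau>0$.
The dynamical input is (\ref{ip}), which says that the total probability
is one at \emph{every} reading of the clock. In general relativity, by
contrast, a contracting solution meets the singularity before this clock
turns positive. \emph{Every physical state arrives from infinite volume,
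bounces, and returns to infinite volume.} No semi-classicality has been
assumed.

Finally, we turn to the density. Physical states obey
$\rho\Phi=\sigma\Phi$ with $\Phi=\sqrt v\,\Psi$. Hence
$\sum_{n\le R}\|(\rho\Phi)_n\|^2\le\sum_{n\le R+1}\|\Phi_n\|^2$ for every
$R$, which is the critical density bound in mean square. To see whether
the density becomes small, we integrate over the whole history. For a
kinematical observable $O\ge0$, the Dirac observable $\int O\,dt$ is
given by the form $2\pi\la\Psi,O\Psi\ra$ \cite{marolf}. By Theorem 2 and
(\ref{hardy}), each map $\Psi\mapsto\Psi_n$ is bounded from $\Hp$ to
$\Q$. So the proper time spent below any given volume is a bounded
observable.

\medskip\noindent\textbf{Theorem 5.} \emph{The total proper time
$2\pi\la\Psi,\Psi\ra$ is infinite for every non-zero physical state. If
$U=m^2\phi^2$, then $\int\rho\,dt$ is a self-adjoint operator on $\Hp$.
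It is therefore finite with probability one in every state.}

\emph{Proof.} If $\la\Psi,\Psi\ra<\infty$, then $\Psi$ lies in the kernel
of the self-adjoint operator $C$. But by (\ref{scaled}),
$\eps\la f,(C+i\eps)^{-1}f\ra\to0$ for all $f\in\D$, so this kernel is
trivial.

The form $\la\Psi,\rho\Psi\ra$ is a sum of bounded positive forms, hence
closed. We must show that its domain is dense. Let $\delta_1$ be the
basis vector at $n=1$, and let $f=\delta_1\otimes h$ with
$h\in C_c^\infty$. The states $\eta f$ are dense, because a state
orthogonal to all of them has $\Psi_1=0$ and then vanishes by the
difference equation. Put $u=(C-i\eps v)^{-1}f$ with $0<\eps\le1$, so that
$(\rho-\sigma-i\eps)\Phi=f$. The other resolvent in (\ref{ga}) is
obtained by complex conjugation. By Fatou's lemma, it suffices to bound
\[
\la u,\rho u\ra=I_K+I_U,\qquad I_K=\sum_n\frac{\|\partial\Phi_n\|^2}{n^3},
\qquad I_U=\sum_n\frac{\|U^{1/2}\Phi_n\|^2}{n},
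\]
uniformly in $\eps$.

For fixed $\eps$, both $\Phi_n$ and $(\rho\Phi)_n$ decay exponentially,
since conjugation by $e^{\delta v}$ changes $\sigma$ only by $O(\delta)$.
This justifies the sums below. By (\ref{scaled}), $u=e^{aA}y$ with
$\|y\|_\S\le c$. In particular $\|\Phi_1\|_\Q\le c$, and so
$\eps\|\Phi\|^2=|\Im\la\Phi,f\ra|\le c$.

We first show that $u$ has essentially no contracting part. The
$su(1,1)$ coherent states are
\[
(e^{isD}\delta_1)_n=(1-\beta^2)\sqrt n\,\beta^{n-1},\qquad
\beta=\tanh(s/2),\qquad|\Im s|<\pi/2 .
\]
Pairing $u$ with this vector is the same, up to a constant phase, as
pairing $y$ with $e^{i(s-ia)D}\delta_1$. This holds for the Taylor
coefficients at $s=0$, and hence by analytic continuation. For
$\beta=it$ with $0\le t<1$, the number $\Im s-a$ stays in
$[-a,\pi/2-a]$. So the second vector decays exponentially, uniformly in
$t$. It follows that
\[
P(t)=\sum_n(-i)^nt^{n-1}\Phi_n
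\]
is bounded in $\Q$, uniformly in $\eps$, for $0\le t\le1$ and likewise on
a small complex disc about $t=0$. Integrate $P$, $P\ln(1/t)$ and
$(P-P(0))/t$ over $[0,1]$. This gives uniform bounds in $\Q$ for
\[
P_1=\sum_n\frac{(-i)^n\Phi_n}n,\qquad P_2=\sum_n\frac{(-i)^n\Phi_n}{n^2},
\qquad P_3=\sum_{n\ge2}\frac{(-i)^n\Phi_n}{n-1}.
\]

Now let $Z_{nl}=i^{\,n-l+1}/(n-l)$ for $n\ne l$, and $Z_{nn}=0$. This
represents the holonomy angle, with its jump placed where the
contraction is fastest. It is symmetric, and $\|Z\|\le\pi$ by Hilbert's
inequality. With $e_j(n)=i^n/n^j$, comparison of matrix elements gives
\[
i[v^{-2},Z]=|e_1\ra\la e_2|+|e_2\ra\la e_1|-2v^{-3},\qquad
i[\sigma,Z]=\tfrac14\big(|\delta_1\ra\la e_1|+|e_1\ra\la\delta_1|\big).
\]
Also $Z$ commutes with $U$, and $(Z\Phi)_1=P_3$. The identity
$\la\Phi,i[\rho-\sigma,Z]\Phi\ra=-2\,\Im\la f+i\eps\Phi,Z\Phi\ra$
therefore reads
\[
I_K=\Re\la\partial P_1,\partial P_2\ra-\tfrac14\Re\la\Phi_1,P_1\ra
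+\Im\la h,P_3\ra-\eps\la\Phi,Z\Phi\ra .
\]
Every term on the right is bounded, so $I_K\le c$.

To bound $I_U$, replace $Z$ by $Yv^{-1}$, where
$Y=-i(\phi\partial+\frac12)$. Since $i[K,Y]=2K$ and $i[U,Y]=-2U$,
\[
2I_U=2I_K-\la\Phi,i[\sigma,v^{-1}]Y\Phi\ra
+2\,\Im\la f+i\eps\Phi,Yv^{-1}\Phi\ra .
\]
The operator $[\sigma,v^{-1}]$ couples only neighboring sites, with
entries $O(n^{-2})$. Moreover,
\[
2|\la\Phi_n,Y\Phi_l\ra|\le
\|\phi\Phi_n\|\|\partial\Phi_l\|+\|\partial\Phi_n\|\|\phi\Phi_l\| .
\]
So the middle term is at most $c\sqrt{I_KI_U}$. In the last term,
$\la f,Yv^{-1}\Phi\ra=\la Yh,\Phi_1\ra$ is bounded, and
\[
\eps|\la\Phi,Yv^{-1}\Phi\ra|\le\frac\eps{2m}\la\Phi,\rho\Phi\ra
\le\frac\eps{2m}\big(\|\Phi\|^2+\|h\|\|\Phi_1\|\big)\le c .
\]
Hence $I_U\le c+c\sqrt{I_U}$, and $I_U$ is bounded. $\Box$
\medskip

In a history of infinite duration, then, the density exceeds any given
$\rho_o>0$ for only a finite time, with probability one. This includes
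the Planck regime and any period of inflation on either side of it.

Three remarks are in order.\\
1. The analysis is limited to flat, homogeneous, isotropic geometries.
It also uses the exact algebra (\ref{alg}), so it does not cover other
factor orderings or inverse volume corrections. Condition (\ref{mass})
excludes potentials with a degenerate zero, such as $\phi^4$. It also
excludes a purely massless field, for which the solution of \cite{acs}
is available. The second part of Theorem 5 is proved only for the
quadratic potential, and we have not shown that peaked states follow the
effective trajectories.\\
2. The proofs of Theorems 1--4 carry over to any finite number of
fields, with $K=-\nabla^2$. Massless fields are allowed among them,
provided (\ref{mass}) holds for the whole system.\\
3. The distribution $|\xi_\tau|^2$ depends on the resolution $1/a$ of
the clock and on the way $M$ is written as a square in (\ref{W}). This
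is the usual ordering freedom of relational observables. The physical
states and their inner product depend on neither choice. In contrast to
\cite{aps,acs,hp,gls}, no matter field has been asked to keep time: the
clock is part of the geometry, and its monotonicity follows from the
positivity of the kinetic and potential energies.

\end{document}
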